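\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{rem}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rowspan}{rowspan}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Diagram varieties and lattice paths]{Cohomology classes of diagram varieties and nonintersecting lattice paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A diagram variety is the closure in a Grassmannian of the space of matrices with a prescribed pattern of zeros. Liu conjectured that its Schubert coefficients are the multiplicities in the Specht module of the pattern. Pawlowski found a counterexample, which left open what the coefficients really are.

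We show that in a wide range they do not depend on the pattern. If the pattern has $d$ cells, and its largest hook times the largest hook of $\lambda$ is at most $d+1$, then the coefficient of $\sigma_\lambda$ is a binomial determinant counting nonintersecting lattice paths. This gives almost every coefficient, in Plancherel measure, of almost every pattern of density less than $1/64$ in a large square. It also gives the whole class of every diagonal pattern. The same determinant is an upper bound for all patterns. For patterns with rows and columns of bounded size, we deduce that Liu's conjecture overestimates almost every coefficient by a superexponential factor, and we find the true degree asymptotically.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Diagram varieties and Liu's conjecture}

Fix positive integers $k,m$, and put $n=k+m$ and $[k]=\{1,\ldots,k\}$. A \emph{diagram} is a subset $D\subseteq[k]\times[m]$. Its elements are called \emph{cells}, and throughout $d=\#D\geq1$. We identify partitions with their Young diagrams. Let $M_{k,m}$ be the space of complex $k\times m$ matrices, and let $L_D$ be the subspace of matrices vanishing on $D$. The map
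\[
A\mapsto V_A=\rowspan\,[A\mid I_k]
\]
identifies $M_{k,m}$ with an open chart of $\Gr_k(n)$. The closure of $L_D$ is the \emph{diagram variety} $X_D$, of codimension $d$. For a partition $\lambda$ it is a Schubert variety, with class $\sigma_\lambda$.

The diagram also has a \emph{Specht module} $Sp_D$, a representation of $S_d$ defined by James and Peel \cite{JP}. We thus have two families of nonnegative integers, defined by
\[
[X_D]=\sum_{\lambda}c_D^\lambda\,\sigma_\lambda
\qquad\text{and}\qquad
Sp_D\simeq\bigoplus_{\lambda}a_D^\lambda\,Sp_\lambda,
\]
where $\lambda\subseteq[k]\times[m]$ runs over partitions of $d$.

Liu \cite{Liu} conjectured that $c_D^\lambda=a_D^\lambda$, and proved this when the complement of $D$ is a skew shape or a forest. Billey and Pawlowski \cite{BP} proved further cases. Pawlowski \cite{Paw} then showed, with the help of a computer, that the diagonal of a $4\times4$ square has $c_D^{22}=1$ and $a_D^{22}=2$. He also proved that $c_D^\lambda\leq a_D^\lambda$ for the Rothe diagram of a permutation. He raised the case of the $5\times5$ diagonal, and explained why his calculation does not extend to it.

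These results leave the geometric problem open. What is $[X_D]$, and is the failure of the conjecture exceptional or typical?

\subsection{A formula for the coefficients}

Let $\lambda$ have $r$ cells on its main diagonal, with Frobenius coordinates $\alpha_i=\lambda_i-i$ and $\beta_i=\lambda_i'-i$ for $i\in[r]$. Define
\begin{equation}\label{eq:g}
g^\lambda=\det\left[\binom{\alpha_i+\beta_j}{\alpha_i}\right]_{i,j\in[r]}.
\end{equation}
By the Lindstr\"om--Gessel--Viennot lemma, $g^\lambda$ counts families of $r$ disjoint lattice paths with unit steps north and east, the $i$th going from $(-\alpha_i,0)$ to $(0,\beta_i)$. In particular $1\leq g^\lambda\leq2^{d-r}$. This number is known as the multiplicity of a Schubert variety at its most singular point \cite{LW,Kra}.

The \emph{hook} of a cell of $D$ will mean the set of all cells of $D$ in its row or its column, in either direction. Let $h(D)$ be the largest size of a hook. For a partition, $h(\lambda)=\lambda_1+\lambda_1'-1$.

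\begin{thm*}[Theorem~\ref{thm:bound} and Corollary~\ref{cor:hooks}]
For all $D$ and $\lambda$ we have $c_D^\lambda\leq g^\lambda$. If $h(D)h(\lambda)\leq d+1$, then $c_D^\lambda=g^\lambda$.
\end{thm*}

The bound $d+1$ cannot be increased (Example~\ref{ex:sharp}), though Theorem~\ref{thm:main} gives a finer criterion using several hooks at once. Diagonals have $h(D)=1$, so the theorem determines their classes completely.

A Plancherel-random partition of $d$ has $h(\lambda)\approx4\sqrt d$. The theorem therefore gives almost every coefficient of \emph{every} diagram whose hooks are somewhat smaller than $\sqrt d/4$. This includes almost all diagrams of any fixed density less than $1/64$ in a large square (Corollary~\ref{cor:random}). We do not obtain a formula for all $c_D^\lambda$: outside the range of Theorem~\ref{thm:main} we have only the upper bound.

\subsection{Comparison with Specht modules}

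The formula shows that for sparse diagrams, Liu's conjecture does not predict even the order of growth of the coefficients.

\begin{thm*}[Theorem~\ref{thm:specht}]
Fix $H$, and let $d$ be sufficiently large. If $h(D)\leq H$ and $h(\lambda)\leq d^{2/3}$, then
\[
c_D^\lambda=g^\lambda<2^d\qquad\text{while}\qquad a_D^\lambda\geq d^{\,d/(4H^3)}.
\]
\end{thm*}

The condition on $\lambda$ holds for almost all partitions of $d$, in both the Plancherel measure \cite{VK} and the uniform measure \cite{EL}. Liu also conjectured a formula for the degree of $X_D$. In Theorem~\ref{thm:degree} we find that for diagrams with $h(D)\leq H$ in a square, the degree depends asymptotically only on $d$ and the size of the square.

To prove the formula, we interpret $c_D^\lambda$ as the degree of a linear projection of a determinantal cone of degree $g^\lambda$. We then show, one rank at a time, that the center of projection meets the cone only at its vertex. Aluffi \cite{Alu} has studied related coordinate projections of the variety of matrices of bounded rank. Closures of other linear spaces of matrices in Grassmannians, especially pencils, are studied by Galgano, Gesmundo, and Keneshlou \cite{GGK}.

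\section{Schubert coefficients as degrees of projections}

\subsection{Schubert cones}

Let $e_1,\ldots,e_n$ be the standard basis of $\CC^n=\CC^m\oplus\CC^k$, so that $V_A=\{(zA,z):z\in\CC^k\}$. Let $F_\bullet$ be the complete flag given by the ordered basis
\[
e_{m+1},\ldots,e_n,\ e_1,\ldots,e_m.
\]
Thus $F_k=V_0$ is the origin of our chart. For a partition $\lambda\subseteq[k]\times[m]$ of $d$, the Schubert variety
\[
\Omega_\lambda=\{V\in\Gr_k(n):\dim(V\cap F_{k+1-j+\lambda_j})\geq k+1-j\text{ for all }j\in[k]\}
\]
has dimension $d$. The classes $[\Omega_\lambda]$ form the basis dual to the $\sigma_\lambda$ under the intersection pairing \cite[\S9.4]{YT}.

\begin{defn}
The \emph{Schubert cone} of $\lambda$ is $C_\lambda=\{A\in M_{k,m}:V_A\in\Omega_\lambda\}$.
\end{defn}

This is an open neighborhood of $F_k$ in $\Omega_\lambda$, so it is irreducible of dimension $d$. It is closed in $M_{k,m}$ and stable under scaling. Hence the degree of the projective variety $\PP C_\lambda$ is the multiplicity of $\Omega_\lambda$ at $F_k$, which was computed by Lakshmibai and Weyman.

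\begin{thm}[{\cite[Theorem 5.4]{LW}; see also \cite[Theorem 2]{Kra}}]\label{thm:LW}
The multiplicity of $\Omega_\lambda$ at $F_k$ is the determinant $g^\lambda$ of \eqref{eq:g}. Equivalently, $\deg\PP C_\lambda=g^\lambda$.
\end{thm}

Write $O_s\subseteq M_{k,m}$ for the variety of matrices of rank exactly $s$. The next lemma bounds the dimension of the rank $s$ part of $C_\lambda$ by the number of cells in the first $s$ rows and columns of $\lambda$.

\begin{lem}\label{lem:cone-strata}
Every matrix in $C_\lambda$ has rank at most $r$, and for $s\in[r]$,
\[
\dim(C_\lambda\cap O_s)\leq\sum_{i=1}^s(\alpha_i+\beta_i+1).
\]
\end{lem}

\begin{proof}
Let $A\in C_\lambda$. We claim that for each $i\in[r]$:
\begin{enumerate}[(a)]
\item deleting the first $\alpha_i+1$ columns of $A$ leaves a matrix of rank at most $i-1$;
\item deleting the last $\beta_i+1$ rows of $A$ leaves a matrix of rank at most $i-1$.
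\end{enumerate}
The left kernel of the matrix in (a) is isomorphic to $V_A\cap F_{k+\alpha_i+1}$. Thus (a) is the $i$th condition defining $\Omega_\lambda$.

For $r<j\leq k$, the $j$th condition says that the first $k+1-j+\lambda_j$ rows of $A$ have rank at most $\lambda_j$. Adjoining further rows, we find that if $\lambda_j<i\leq j$, then the first $k+i-j$ rows have rank at most $i-1$. Taking $j=\lambda_i'+1$ gives (b) when $\lambda_i'<k$. When $\lambda_i'=k$, the matrix in (b) has only $i-1$ rows. Taking $i=j=r+1$ shows that $A$ has rank at most $r$, which is automatic if $r=k$.

Now suppose $A$ has rank $s$. By (a), for each $i\in[s]$ its row space meets the span of the first $\alpha_i+1$ coordinate vectors in dimension at least $s+1-i$. The row space therefore lies in a Schubert variety in $\Gr_s(m)$ of dimension $\sum_{i\leq s}(\alpha_i+1)-\binom{s+1}{2}$. Likewise, by (b), the column space lies in a Schubert variety of dimension $\sum_{i\leq s}(\beta_i+1)-\binom{s+1}{2}$. The matrices with given row and column spaces form a copy of $\GL_s$. Adding these three dimensions proves the lemma.
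\end{proof}

\subsection{An upper bound for all diagrams}

Let $\pi_D:M_{k,m}\to\CC^D$ be the projection onto the entries in $D$. Its kernel is $L_D$.

\begin{lem}\label{lem:projection}
For general $(P,Q,y)\in\GL_k\times\GL_m\times\CC^D$, there are exactly $c_D^\lambda$ matrices $A\in PC_\lambda Q$ with $\pi_D(A)=y$.
\end{lem}

\begin{proof}
Let $\gamma\in\GL_n$ be general. By Kleiman's transversality theorem \cite{Kle}, $X_D\cap\gamma\Omega_\lambda$ consists of $c_D^\lambda$ points, all in the dense open subset $L_D$ of $X_D$. Consider the linear maps of $\CC^m\oplus\CC^k$ given by
\begin{gather*}
\tau_Y(x,z)=(x+zY,z),\qquad \ell_{P,Q}(x,z)=(xQ,zP^{-1}),\\
\nu_Z(x,z)=(x,z+xZ).
\end{gather*}
The compositions $\tau_Y\circ\ell_{P,Q}\circ\nu_Z$ form a dense open subset of $\GL_n$, so we may take $\gamma$ of this form with $Y,P,Q,Z$ general.

The map $\nu_Z$ acts trivially on $F_k$ and on $\CC^n/F_k$. It therefore preserves $F_\bullet$, and hence $\Omega_\lambda$. The other two maps preserve the chart $M_{k,m}$, acting on it by $A\mapsto A+Y$ and $A\mapsto PAQ$. Thus $c_D^\lambda$ is the cardinality of $L_D\cap(Y+PC_\lambda Q)$. Now put $y=-\pi_D(Y)$.
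\end{proof}

\begin{thm}\label{thm:bound}
For all $D$ and $\lambda$ we have $c_D^\lambda\leq g^\lambda$. Equality holds if and only if $L_D\cap PC_\lambda Q=\{0\}$ for general $(P,Q)\in\GL_k\times\GL_m$.
\end{thm}

\begin{proof}
Choose $P,Q,y$ general, and put $C=PC_\lambda Q$ and $\Lambda=\pi_D^{-1}(\CC y)$. Each line through the origin in $\Lambda$ that is not in $L_D$ contains exactly one matrix $A$ with $\pi_D(A)=y$. By Lemma~\ref{lem:projection}, $\PP C\cap\PP\Lambda$ is therefore the disjoint union of $c_D^\lambda$ points and the closed set $\PP C\cap\PP L_D$.

By B\'ezout's inequality \cite[Example 12.3.1]{IT} and Theorem~\ref{thm:LW}, a linear section of $\PP C$ has at most $g^\lambda$ irreducible components. Hence $c_D^\lambda\leq g^\lambda$, with strict inequality if $\PP C\cap\PP L_D$ is nonempty.

If that intersection is empty, then $\pi_D$ defines a finite linear projection $\PP C\to\PP^{d-1}$ between varieties of the same dimension. Its degree is $\deg\PP C=g^\lambda$, and its general fiber has $c_D^\lambda$ points.
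\end{proof}

\section{Matrices of low rank with prescribed zeros}

\subsection{The main theorem}

To apply Theorem~\ref{thm:bound} we need to know how many conditions the zeros on $D$ impose on a matrix of rank $s$. This can be far fewer than $d$, since making a whole row vanish costs only $s$ conditions. We bound the loss in terms of hooks.

\begin{defn}
For $t\geq0$, let $h_t(D)$ be the largest number of cells in a union of at most $t$ hooks of $D$.
\end{defn}

Thus $h_0(D)=0$, $h_1(D)=h(D)$, and $h_t(D)\leq\min(d,\,t\,h(D))$. Let $M_D\subseteq M_{k,m}$ be the space of matrices \emph{supported} on $D$. It is the annihilator of $L_D$ under the pairing $(B,A)\mapsto\tr(B^TA)$.

\begin{lem}\label{lem:supported}
For all $t\geq0$ we have $\dim(M_D\cap O_t)\leq h_t(D)$.
\end{lem}

\begin{proof}
For $t$-subsets $I\subseteq[k]$ and $J\subseteq[m]$, consider the matrices in $M_D\cap O_t$ whose $I\times J$ submatrix is invertible. These finitely many sets cover $M_D\cap O_t$. Such a matrix is determined by its entries in the rows $I$ and the columns $J$, so each set has dimension at most the number of cells of $D$ in those rows and columns. If the set is nonempty, a nonzero term of the $I\times J$ minor gives $t$ cells of $D$, one in each row of $I$ and one in each column of $J$. Their hooks contain all the cells in question.
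\end{proof}

The next lemma passes from $M_D$ to $L_D$. The double count in its proof is the one Kopparty, Moshkovitz, and Zuiddam use to show that the geometric rank of a tensor is symmetric in the three factors \cite[\S3]{KMZ}. The variety $W$ below is the zero set of a Lov\'asz--Saks--Schrijver ideal. Conca and Welker \cite{CW} show that these ideals are complete intersections for $s$ large, whereas we need a bound for every $s$.

\begin{lem}\label{lem:zeros}
For $1\leq s\leq\min(k,m)$, every component of $L_D\cap O_s$ has codimension in $O_s$ at least
\[
\min_{t\geq0}\,\bigl(d+st-h_t(D)\bigr).
\]
\end{lem}

\begin{proof}
Define
\begin{align*}
W&=\{(U,V)\in M_{k,s}\times M_{s,m}:UV\in L_D\},\\
W'&=\{(U,B)\in M_{k,s}\times M_D:B^TU=0\}.
\end{align*}
Multiplication maps the open set of pairs of rank $s$ matrices onto $O_s$, with every fiber isomorphic to $\GL_s$. It therefore suffices to prove the same lower bound for the codimension of $W$ in $M_{k,s}\times M_{s,m}$.

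Fix $U$. The fiber of $W$ over $U$ is the kernel of the linear map $V\mapsto\pi_D(UV)$ from $M_{s,m}$ to $\CC^D$. The fiber of $W'$ over $U$ is the kernel of the transposed map. The first has dimension $sm-d$ more than the second. Stratifying $M_{k,s}$ by the rank of this map gives
\[
\dim W=\dim W'+sm-d.
\]
On the other hand, the fiber of $W'$ over a matrix $B$ of rank $t$ has dimension $s(k-t)$. By Lemma~\ref{lem:supported},
\[
\dim W'\leq\max_{t\geq0}\,\bigl(h_t(D)+s(k-t)\bigr).
\]
Hence $\codim W=sk+d-\dim W'\geq\min_t(d+st-h_t(D))$.
\end{proof}

\begin{thm}\label{thm:main}
Let $D\subseteq[k]\times[m]$ have $d$ cells, and let $\lambda$ be a partition of $d$ such that
\begin{equation}\label{eq:criterion}
h_s(\lambda)+h_t(D)\leq d+st\qquad\text{for all }s,t\geq1.
\end{equation}
Then $\lambda\subseteq[k]\times[m]$ and $c_D^\lambda=g^\lambda$.
\end{thm}

\begin{proof}
For $t=\min(k,m)$ we have $h_t(D)=d$. Taking $s=1$ in \eqref{eq:criterion} gives $h(\lambda)\leq\min(k,m)$, so $\lambda$ fits in the rectangle. Note that \eqref{eq:criterion} also holds for $t=0$.

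Let $s\in[r]$. The hooks of the cells $(1,1),\ldots,(s,s)$ of $\lambda$ cover $\sum_{i\leq s}(\alpha_i+\beta_i+1)$ cells, so Lemma~\ref{lem:cone-strata} gives $\dim(C_\lambda\cap O_s)\leq h_s(\lambda)$. By Lemma~\ref{lem:zeros} and \eqref{eq:criterion}, every component of $L_D\cap O_s$ has codimension at least $h_s(\lambda)$ in $O_s$.

The group $\GL_k\times\GL_m$ acts transitively on $O_s$. By Kleiman's theorem, the set $L_D\cap PC_\lambda Q\cap O_s$ is therefore finite for general $(P,Q)$. But this set is stable under multiplication by $\CC^\times$ and does not contain $0$, so it is empty.

Every nonzero matrix in $PC_\lambda Q$ has rank in $[r]$. Hence $L_D\cap PC_\lambda Q=\{0\}$, and Theorem~\ref{thm:bound} applies.
\end{proof}

\begin{cor}\label{cor:hooks}
If $h(D)h(\lambda)\leq d+1$, then $\lambda\subseteq[k]\times[m]$ and $c_D^\lambda=g^\lambda$.
\end{cor}

\begin{proof}
We check \eqref{eq:criterion}. If $s\geq h(D)$, then $h_t(D)\leq st$ and $h_s(\lambda)\leq d$. The case $t\geq h(\lambda)$ is symmetric. Otherwise,
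\begin{align*}
h_s(\lambda)+h_t(D)-st&\leq s\,h(\lambda)+t\,h(D)-st\\
&=h(D)h(\lambda)-(h(D)-s)(h(\lambda)-t)\leq d.\qedhere
\end{align*}
\end{proof}

\subsection{Diagonal and random diagrams}

\begin{cor}\label{cor:diagonal}
If no two cells of $D$ share a row or a column, then
\[
[X_D]=\sum_{\lambda\vdash d}g^\lambda\sigma_\lambda.
\]
\end{cor}

\begin{proof}
Here $h(D)=1$, and $h(\lambda)\leq d$ for every $\lambda$.
\end{proof}

In particular, the bound of Theorem~\ref{thm:bound} is attained for every partition.

\begin{ex}
For $d=4$ we obtain $\sigma_4+3\sigma_{31}+\sigma_{22}+3\sigma_{211}+\sigma_{1111}$, in agreement with the computation in \cite[\S2]{Paw}. For $d=5$, the case left open there, the class is
\[
\sigma_5+4\sigma_{41}+2\sigma_{32}+6\sigma_{311}+2\sigma_{221}+4\sigma_{2111}+\sigma_{11111}.
\]
Liu's conjecture would give the coefficient $5$ to both $\sigma_{32}$ and $\sigma_{221}$.

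The corollary also applies to the Rothe diagram of $w=2\,1\,4\,3\cdots(2d)(2d-1)$. Its Specht module is the regular representation, so $a_D^\lambda=f^\lambda$, the number of standard tableaux of shape $\lambda$. The gap in Pawlowski's upper bound \cite[\S4]{Paw} for this $w$ is thus exactly $\sum_\lambda(f^\lambda-g^\lambda)\sigma_\lambda$.
\end{ex}

\begin{rem}
It is stated in \cite[\S2]{Paw} that $[X_D]$ is multiplicative when diagrams are placed in disjoint rows and columns. This cannot hold in general, since the class of the diagonal is not $\sigma_1^d$ for $d=4,5$. We do not use that statement.
\end{rem}

The \emph{Plancherel measure} gives $\lambda\vdash d$ the probability $(f^\lambda)^2/d!$. By \cite{VK}, both $\lambda_1/\sqrt d$ and $\lambda_1'/\sqrt d$ tend to $2$ in probability.

\begin{cor}\label{cor:random}
Let $\lambda$ be a Plancherel-random partition of $d=\#D$. Then $c_D^\lambda=g^\lambda$ with probability tending to $1$ in each of the following situations.
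\begin{enumerate}[(a)]
\item The diagram $D$ is arbitrary subject to $h(D)\leq(\frac14-\varepsilon)\sqrt d$, where $\varepsilon>0$ is fixed and $d\to\infty$.
\item Each cell of $[N]\times[N]$ belongs to $D$ independently with probability $p$, where $0<p<1/64$ is fixed and $N\to\infty$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (a) follows from Corollary~\ref{cor:hooks}, since $h(\lambda)/\sqrt d\to4$ in probability. In (b), the Chernoff bound shows that with probability tending to $1$, every row and column has $(p+o(1))N$ cells. Then $h(D)=(2\sqrt p+o(1))\sqrt d$, and (a) applies.
\end{proof}

\section{The extent of the failure of Liu's conjectures}

\subsection{Specht multiplicities}

Number the cells of $D$ as $(i_e,j_e)$ for $e\in[d]$. Let $\rho_D\in\CC[S_d]$ be the sum of the permutations preserving each row of $D$, and let $\kappa_D$ be the signed sum of those preserving each column. The Specht module is the left ideal $Sp_D=\CC[S_d]\kappa_D\rho_D$. Since $\CC[S_d]$ is a product of matrix algebras, $a_D^\lambda$ is the rank of $\kappa_D\rho_D$ acting on $Sp_\lambda$.

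We will bound this rank from below by applying Corollary~\ref{cor:hooks} to many diagrams obtained from $D$ by merging rows and merging columns. The link between the geometry and the Specht module is a determinant. Number the cells of $\lambda$ as $(p_e,q_e)$ for $e\in[d]$.

\begin{defn}
For $u\in M_{k,k}$ and $v\in M_{m,m}$, set
\[
\Delta_{D,\lambda}(u,v)=\det\bigl[u_{i_e,p_f}\,v_{j_e,q_f}\bigr]_{e,f\in[d]}.
\]
\end{defn}

The first lemma is the usual tangent space test for a nonzero intersection number.

\begin{lem}\label{lem:tangent}
If $c_D^\lambda>0$, then $\Delta_{D,\lambda}$ is not identically zero.
\end{lem}

\begin{proof}
By Kleiman's theorem, a general translate of the open Schubert cell in $\Omega_\lambda$ meets $L_D$ transversely at some point $V$. The chart identifies the tangent space $\Hom(V,\CC^n/V)$ with $M_{k,m}$. In suitable bases of $V$ and $\CC^n/V$, the tangent space of the cell consists of the matrices supported on $\lambda$. It is therefore $uM_\lambda v^T$ for some invertible $u,v$. Transversality says that the map $M_\lambda\to\CC^D$ given by $B\mapsto\pi_D(uBv^T)$ is an isomorphism. Its determinant is $\Delta_{D,\lambda}(u,v)$.
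\end{proof}

\begin{ex}\label{ex:sharp}
Let $D$ consist of $N$ horizontal dominoes in disjoint rows and columns of a large rectangle, so that $d=2N$ and $h(D)=2$. Let $\lambda'=(N+1,N-1)$. Only $N$ rows of $u$ occur in $\Delta_{D,\lambda}$, so the $N+1$ columns of this determinant indexed by the first column of $\lambda$ are dependent. Thus $c_D^\lambda=0<g^\lambda$. Here $h(D)h(\lambda)$ equals $d+2$ for $N=1$, and $d+4$ for all $N\geq2$. The bound $d+1$ in Corollary~\ref{cor:hooks} is therefore optimal, and it cannot be raised to $d+4$ even for large $d$.
\end{ex}

\begin{lem}\label{lem:rank}
For any matrices $u^1,\ldots,u^N$ and $v^1,\ldots,v^N$, the $N\times N$ matrix $[\Delta_{D,\lambda}(u^i,v^j)]$ has rank at most $a_D^\lambda$.
\end{lem}

\begin{proof}
Define elements of $\CC[S_d]$ by
\[
\xi(u)=\sum_{w\in S_d}\Bigl(\prod_eu_{i_{w(e)},p_e}\Bigr)w,\qquad
\eta(v)=\sum_{w\in S_d}\sgn(w)\Bigl(\prod_ev_{j_{w(e)},q_e}\Bigr)w^{-1}.
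\]
Then $\Delta_{D,\lambda}(u,v)$ is the coefficient of the identity in $\eta(v)\xi(u)$.

The element $\xi(u)$ is invariant under the row group of $D$ on the left and the row group of $\lambda$ on the right. Hence $\xi(u)=\rho_D\,x(u)\,\rho_\lambda$ for some $x(u)\in\CC[S_d]$. In the same way, $\eta(v)=\kappa_\lambda\,y(v)\,\kappa_D$ for some $y(v)$. Computing the coefficient of the identity from the trace on the regular representation, we get
\[
\Delta_{D,\lambda}(u,v)=\sum_{\mu\vdash d}\frac{f^\mu}{d!}\,
\tr_{Sp_\mu}\bigl(\rho_\lambda\kappa_\lambda\,y(v)\,\kappa_D\rho_D\,x(u)\bigr).
\]
The Young symmetrizer $\rho_\lambda\kappa_\lambda$ acts as zero on $Sp_\mu$ for $\mu\neq\lambda$, and with rank one on $Sp_\lambda$. So there are $z\in Sp_\lambda$ and $\zeta\in Sp_\lambda^*$, independent of $u$ and $v$, such that
\[
\Delta_{D,\lambda}(u,v)=\zeta\bigl(y(v)\,\kappa_D\rho_D\,x(u)z\bigr).
\]
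The matrix in the lemma thus factors through the action of $\kappa_D\rho_D$ on $Sp_\lambda$.
\end{proof}

\begin{thm}\label{thm:specht}
Fix $H\geq1$, and let $d$ be sufficiently large in terms of $H$. If $h(D)\leq H$ and $h(\lambda)\leq d^{2/3}$, then $c_D^\lambda=g^\lambda<2^d$ and $a_D^\lambda\geq d^{\,d/(4H^3)}$.
\end{thm}

\begin{proof}
The first assertion follows from Corollary~\ref{cor:hooks}. For the second, put
\[
b=\Bigl\lfloor\frac{d^{1/3}}{2H}\Bigr\rfloor\qquad\text{and}\qquad t=\Bigl\lfloor\frac{d}{H^3b^2}\Bigr\rfloor.
\]
Make $D$ into a graph by joining cells that share a row or a column. At most $H^3$ cells lie within distance $3$ of a given cell. A greedy choice therefore gives a set $E$ of $tb^2$ cells at pairwise distances at least $4$. Divide $E$ into $t$ blocks of equal size, and label the cells in each block by $1,\ldots,b^2$.

Let $T=(T_1,\ldots,T_t)$ be a tuple of standard tableaux of the square shape $(b^b)$. Whenever two cells of block $\ell$ have labels in the same row of $T_\ell$, merge the rows of $D$ containing them. Merge columns of $D$ in the same way, using the columns of $T_\ell$.

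We claim that no two cells $x\neq x'$ of $D$ become identified. Suppose they do. By symmetry we may assume they lie in different rows. These rows contain distinct cells $e,e'$ of some block $\ell$, with labels in one row of $T_\ell$. If $x$ and $x'$ were in the same column, then $e$ and $e'$ would be at distance at most $3$. So they lie in different columns, which contain cells $f,f'$ of one block, with labels in one column of its tableau. Now $e$ and $f$ are at distance at most $2$, so $e=f$, and likewise $e'=f'$. Two distinct labels then share both a row and a column of $T_\ell$, which is impossible.

Merging therefore produces a diagram $D_T\subseteq[k]\times[m]$ with $d$ cells. Its rows and columns have at most $bH$ cells, so $h(D_T)h(\lambda)\leq2bHd^{2/3}\leq d$. By Corollary~\ref{cor:hooks} and Lemma~\ref{lem:tangent}, $\Delta_{D_T,\lambda}$ is not identically zero. In terms of $D$, this says that there are matrices $u(T)$ and $v(T)$ with
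\[
\Delta_{D,\lambda}(u(T),v(T))\neq0,
\]
such that merged rows of $D$ index equal rows of $u(T)$, and merged columns of $D$ index equal rows of $v(T)$.

The standard tableaux of a given shape can be totally ordered so that if $S>S'$, then some two labels lie in one row of $S$ and in one column of $S'$ \cite[\S7.1]{YT}. Order the tuples lexicographically. If $T>T'$, then some two cells of $E$ have their rows merged by $T$ and their columns merged by $T'$. These cells give equal rows in the determinant $\Delta_{D,\lambda}(u(T),v(T'))$, which therefore vanishes.

The matrix $[\Delta_{D,\lambda}(u(T),v(T'))]_{T,T'}$ is thus triangular with nonzero diagonal. By Lemma~\ref{lem:rank} and the hook length formula,
\[
a_D^\lambda\geq\bigl(f^{(b^b)}\bigr)^t\geq\left(\frac{(b^2)!}{(2b)^{b^2}}\right)^{t}\geq\left(\frac b6\right)^{tb^2}.
\]
Since $tb^2\sim d/H^3$ and $\log b\sim\frac13\log d$, the theorem follows.
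\end{proof}

\subsection{Degrees}

Write $D^\vee$ for the complement of $D$ in the rectangle, turned through $180^\circ$. In the Pl\"ucker embedding, $\deg X_D=\sum_\lambda c_D^\lambda f^{\lambda^\vee}$. Magyar \cite{Mag} proved that $a_{D^\vee}^{\lambda^\vee}=a_D^\lambda$, so $\dim Sp_{D^\vee}=\sum_\lambda a_D^\lambda f^{\lambda^\vee}$. The weaker form of Liu's conjecture asserted that these two numbers agree.

\begin{thm}\label{thm:degree}
Fix $H\geq1$. As $d\to\infty$, uniformly over all $N$ and all $D\subseteq[N]\times[N]$ with $d$ cells and $h(D)\leq H$,
\[
\deg X_D=(1-o(1))\sum_{\lambda}g^\lambda f^{\lambda^\vee},
\]
where $\lambda\subseteq[N]\times[N]$ runs over partitions of $d$. Moreover, $\dim Sp_{D^\vee}\geq d^{\,d/(5H^3)}\deg X_D$ for large $d$.
\end{thm}

\begin{proof}
By the hook product identity for complementary shapes in a rectangle \cite{Sta}, we have $f^{\lambda^\vee}=K\omega_\lambda$, where $K>0$ depends only on $N$ and $d$, and
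\[
\omega_\lambda=f^\lambda\prod_{(i,j)\in\lambda}\left(1-\frac{(j-i)^2}{N^2}\right)\leq f^\lambda\leq\sqrt{d!}.
\]
There are at most $2^d$ partitions of $d$, and for large $d$ those with $h(\lambda)\leq5\sqrt d$ have Plancherel measure at least $1/2$. So one of them, say $\mu$, has $f^\mu\geq2^{-d}\sqrt{d!}$. Since $N\geq d/H$, for large $d$ we have $h(\mu)\leq N/2$. Then $\mu$ fits in the square, and
\begin{equation}\label{eq:mu}
\omega_\mu\geq4^{-d}\sqrt{d!}.
\end{equation}

If $c_D^\lambda\neq g^\lambda$, then $e=h(\lambda)$ exceeds $d/H$ by Corollary~\ref{cor:hooks}. A standard tableau is determined by the set of entries in its first row and column, their arrangement, and the arrangement of the remaining entries. Hence
\[
f^\lambda\leq\binom de\,2^e\sqrt{(d-e)!}\leq4^d\,d^{\,(1-1/H)d/2}.
\]
Since $0\leq c_D^\lambda\leq g^\lambda\leq2^d$, it follows that
\[
0\leq\sum_\lambda(g^\lambda-c_D^\lambda)\,\omega_\lambda\leq16^d\,d^{\,(1-1/H)d/2}=o(\omega_\mu).
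\]
As $g^\mu\geq1$, this proves the first assertion.

For the second, Theorem~\ref{thm:bound} gives $\deg X_D\leq K4^d\sqrt{d!}$. On the other hand, Theorem~\ref{thm:specht} and \eqref{eq:mu} give
\[
\dim Sp_{D^\vee}\geq Ka_D^\mu\,\omega_\mu\geq K\,d^{\,d/(4H^3)}\,4^{-d}\sqrt{d!}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alu} P. Aluffi, \emph{Degrees of projections of rank loci}, arXiv:1408.1702.

\bibitem{BP} S. Billey and B. Pawlowski, \emph{Permutation patterns, Stanley symmetric functions, and generalized Specht modules}, J. Combin. Theory Ser. A \textbf{127} (2014), 85--120.

\bibitem{CW} A. Conca and V. Welker, \emph{Lov\'asz--Saks--Schrijver ideals and coordinate sections of determinantal varieties}, Algebra Number Theory \textbf{13} (2019), 455--484.

\bibitem{EL} P. Erd\H{o}s and J. Lehner, \emph{The distribution of the number of summands in the partitions of a positive integer}, Duke Math. J. \textbf{8} (1941), 335--345.

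\bibitem{YT} W. Fulton, \emph{Young Tableaux}, Cambridge University Press, 1997.

\bibitem{IT} W. Fulton, \emph{Intersection Theory}, 2nd ed., Springer, 1998.

\bibitem{GGK} V. Galgano, F. Gesmundo, and H. Keneshlou, \emph{Schubert compactifications of matrix pencils}, arXiv:2610.07164.

\bibitem{JP} G. D. James and M. H. Peel, \emph{Specht series for skew representations of symmetric groups}, J. Algebra \textbf{56} (1979), 343--364.

\bibitem{Kle} S. L. Kleiman, \emph{The transversality of a general translate}, Compositio Math. \textbf{28} (1974), 287--297.

\bibitem{KMZ} S. Kopparty, G. Moshkovitz, and J. Zuiddam, \emph{Geometric rank of tensors and subrank of matrix multiplication}, Discrete Anal. (2023), Paper No. 1.

\bibitem{Kra} C. Krattenthaler, \emph{On multiplicities of points on Schubert varieties in Grassmannians}, S\'em. Lothar. Combin. \textbf{45} (2001), Article B45c.

\bibitem{LW} V. Lakshmibai and J. Weyman, \emph{Multiplicities of points on a Schubert variety in a minuscule $G/P$}, Adv. Math. \textbf{84} (1990), 179--208.

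\bibitem{Liu} R. I. Liu, \emph{Specht modules and Schubert varieties for general diagrams}, Ph.D. thesis, Massachusetts Institute of Technology, 2010.

\bibitem{Mag} P. Magyar, \emph{Borel--Weil theorem for configuration varieties and Schur modules}, Adv. Math. \textbf{134} (1998), 328--366.

\bibitem{Paw} B. Pawlowski, \emph{Cohomology classes of interval positroid varieties and a conjecture of Liu}, arXiv:1410.7419.

\bibitem{Sta} R. P. Stanley, \emph{Irreducible symmetric group characters of rectangular shape}, S\'em. Lothar. Combin. \textbf{50} (2004), Article B50d.

\bibitem{VK} A. M. Vershik and S. V. Kerov, \emph{Asymptotics of the Plancherel measure of the symmetric group and the limiting form of Young tableaux}, Soviet Math. Dokl. \textbf{18} (1977), 527--531.

\end{thebibliography}

\end{document}
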